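\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\BZ}{\mathcal B}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\HS}{{\mathfrak S_2}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Screening in periodic metals down to zero temperature in the reduced Hartree-Fock model}
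\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a defect of arbitrary strength in a periodic metal is totally screened in the reduced Hartree-Fock model, uniformly in the temperature and also at zero temperature. We only assume that the Fermi surface has one regular point, which is true at all Fermi levels in the spectrum outside a discrete set. If the susceptibility stays bounded, the zero-temperature solution is unique and a Kerker iteration reaches it from any initial guess. For curved Fermi surfaces without nesting, we obtain every rate of decay below the Friedel exponent. The key step is a lower bound on the response operator, derived from Bogoliubov's inequality.
\end{abstract}
\maketitle

\section{Introduction}

A charge inserted in a metal is neutralized by the conduction electrons. At a temperature $T>0$, the resulting potential decays exponentially. As $T$ goes to zero the Fermi surface becomes sharp and the decay length grows like $1/T$. The screening is expected to remain total in the limit, but with an oscillating tail of size $|x|^{-3}$, the Friedel oscillations \cite{Friedel}. An insulator behaves differently: its thermal carriers disappear with $T$, and a defect then keeps a fraction of its charge. In this paper we study the metallic case in the reduced Hartree-Fock (rHF) model.

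Fix a lattice $\cR\subset\R^3$, a real periodic potential $W_\per\in L^2_\per$ and a Fermi level $\varepsilon_F$. Take $k_B=1$ and set
\[
H=-\Delta+W_\per-\varepsilon_F,\qquad H_V=H+V,\qquad f_T(\lambda)=\frac1{1+e^{\lambda/T}}.
\]
A potential $V$ changes the electronic density by $G_T(V)=(f_T(H_V)-f_T(H))(x,x)$. The total potential created by a defect $V_{\rm def}=v_{\rm c}\nu$, where $v_{\rm c}=(-\Delta)^{-1}$, solves $V=V_{\rm def}+v_{\rm c}G_T(V)$, that is,
\begin{equation}\label{eq:rhf}
-\Delta V=\nu+G_T(V).
\end{equation}
At $T=0$, states at the Fermi level may be partially occupied. We then let $G_0(V)$ be the set of the functions
\begin{equation}\label{eq:G0}
\gamma(x,x)-\one(H<0)(x,x),\qquad \one(H_V<0)\le\gamma\le\one(H_V\le0),
\end{equation}
and read \eqref{eq:rhf} as $-\Delta V-\nu\in G_0(V)$. Since a Coulomb tail is not square integrable, the condition $V\in L^2$ expresses total screening.

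Levitt \cite[Theorems 1.2 and 1.3]{Levitt} proved that, for fixed $T>0$ and small $\nu\in H^{-2}$, equation \eqref{eq:rhf} has a unique small solution in $L^2$. He showed that it is given to first order by the dielectric operator, that it decays faster than any power if $\nu$ is localized, and that it is the limit of the Kerker iteration \cite{Kerker}
\begin{equation}\label{eq:kerker}
V^{(n+1)}=V^{(n)}+\alpha_n(1-\Delta)^{-1}\big(\nu+G_T(V^{(n)})+\Delta V^{(n)}\big)
\end{equation}
with a small constant damping $\alpha_n$. His constants degenerate as $T\to0$, and he left the zero-temperature limit of metals open \cite[Remark 1.5]{Levitt}. Other results on screening at positive temperature are found in \cite{ChennSigal,ChennZhang,CLT}. At $T=0$, defects in insulators were treated in \cite{CDL,CL}. For metals at $T=0$, the closest works that we know are the positive-density Lieb-Thirring inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, which bounds the response from above, and the study of slice-like defects in the homogeneous gas by Canc\`es, Cao and Stoltz \cite{CCS}. Screening requires a bound on the response from below.

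Let $H_k$ be the Bloch fibers of $H$, and $F=\{k\in\R^3,\ 0\in\sigma(H_k)\}$ the Fermi surface. We call $k_0\in F$ \emph{regular} if, for $k$ near $k_0$, $H_k$ has a single eigenvalue $E(k)$ near $0$, of any multiplicity, and $\nabla E(k_0)\ne0$. We say that the crystal is a metal if
\begin{itemize}
\item[(M)] $F$ contains at least one regular point.
\end{itemize}
This holds for all $\varepsilon_F$ in the spectrum of $-\Delta+W_\per$ outside a discrete set (Lemma \ref{lem:generic}). It allows band crossings, van Hove singularities and nesting elsewhere on $F$. We sometimes ask that the density of states be finite. With $\mathcal N$ the integrated density of states of $H$, this reads
\begin{itemize}
\item[(D)] $\mathcal N(\delta)-\mathcal N(-\delta)\le C\delta$ for $0<\delta\le1$,
\end{itemize}
and it holds for almost every $\varepsilon_F$ because $\mathcal N$ is monotone.

Fix an arbitrary $T_0\ge1$, and let $\cD=H^{-1}+\Delta(L^1\cap L^2)$, with its natural norm. This subspace of $H^{-2}$ contains all finite measures, in particular point charges, and all compactly supported elements of $H^{-2}$. Our main result is

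\begin{theorem}\label{thm:metal}
Assume {\rm(M)}.
\begin{enumerate}
\item[(i)] For all $T\in(0,T_0]$ and $\nu\in H^{-2}$, \eqref{eq:rhf} has exactly one solution $V_T(\nu)$ in $L^2$.
\item[(ii)] For $\nu,\nu'$ in any bounded subset of $\cD$, we have
\begin{equation}\label{eq:uniform}
\|V_T(\nu)\|_{L^2}\le C,\qquad \|V_T(\nu)-V_T(\nu')\|_{H^1}\le C\|\nu-\nu'\|_{H^{-1}},
\end{equation}
with $C$ independent of $T\in(0,T_0]$. Every weak limit point of $V_T(\nu)$ as $T\to0$ solves \eqref{eq:rhf} at $T=0$. In particular, every $\nu\in\cD$ is totally screened at zero temperature.
\item[(iii)] If {\rm(D)} holds and $\nu\in H^{-2}$ has compact support, then $\|e^{cT|x|}V_T(\nu)\|_{L^2}\le C$, with $c,C>0$ independent of $T\in(0,T_0]$.
\end{enumerate}
\end{theorem}

Next we turn to uniqueness at $T=0$ and to the iteration. Here we need the independent-particle susceptibility $\chi_T=G_T'(0)$ to remain bounded:
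\begin{itemize}
\item[(B)] $\sup_{0<T\le T_0}\|\chi_T\|_{L^2\to L^2}<\infty$.
\end{itemize}
We say that $F$ is \emph{nested} if $F'+q\subset F$ for a non-empty relatively open $F'\subset F$ and some $q$ outside the dual lattice. Condition (B) implies (D), and it holds if all points of $F$ are regular and $F$ is not nested (Lemma \ref{lem:nesting}).

\begin{theorem}\label{thm:unique}
Assume {\rm(M)} and {\rm(B)}. For all $\nu\in H^{-2}$ and $T\in[0,T_0]$, \eqref{eq:rhf} has exactly one solution $V_T(\nu)$ in $L^2$, and $V_T(\nu)\to V_0(\nu)$ in $L^2$ as $T\to0$.

Furthermore, for every $r>0$ there are $\alpha_*,n_0,C>0$ such that the following holds whenever $T\in[0,T_0]$, $\|\nu\|_{H^{-2}}\le r$ and $\|V^{(0)}\|_{L^2}\le r$. We have $\|V_T(\nu)\|_{L^2}\le C\|\nu\|_{H^{-2}}$, and the iteration \eqref{eq:kerker} with $\alpha_0=1$ and $\alpha_n=\alpha_*/(n+n_0)$ satisfies
\[
\|V^{(n)}-V_T(\nu)\|_{H^1}\le Cn^{-1/2},\qquad n\ge1.
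\]
At $T=0$, any element of $G_0(V^{(n)})$ may be used in \eqref{eq:kerker}.
\end{theorem}

The decay at zero temperature depends on the shape of $F$. We consider the case where
\begin{itemize}
\item[(C)] $F$ is non-empty and not nested, all its points are regular, and its Gaussian curvature does not vanish.
\end{itemize}
For instance, $F$ may be a single positively curved pocket of regular points, together with its lattice translates. Nesting is then excluded by analyticity.

\begin{theorem}\label{thm:friedel}
Assume {\rm(C)}.
\begin{enumerate}
\item[(i)] For every compactly supported $\nu\in H^{-2}$ and every $N<3/2$, there are $c,C>0$ such that
\[
\big\|(1+|x|)^Ne^{cT|x|}\,V_T(\nu)\big\|_{L^2}\le C\qquad\text{for all }T\in[0,T_0].
\]
\item[(ii)] The limit $\chi_0=\lim_{T\to0}\chi_T$ exists in norm. There are $r,\alpha_*,c,C>0$ such that, for $T\in[0,T_0]$, $\|\nu\|_{H^{-2}}\le r$, $\|V^{(0)}\|_{L^2}\le r$ and a constant damping $0<\alpha\le\alpha_*$,
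\[
\|V^{(n)}-V_T(\nu)\|_{L^2}\le C(1-c\alpha)^n,\qquad
\|V_T(\nu)-(-\Delta-\chi_T)^{-1}\nu\|_{L^2}\le C\|\nu\|_{H^{-2}}^2.
\]
\end{enumerate}
\end{theorem}

Since $(-\Delta-\chi_T)^{-1}\nu=(1-v_{\rm c}\chi_T)^{-1}V_{\rm def}$, part (ii) is the main theorem of \cite{Levitt} with constants independent of $T\in[0,T_0]$.

The invertibility of the dielectric operator is obtained in \cite{Levitt} from the Bloch transform and the positivity of $-f_T'$. A large defect destroys the periodicity, and $-f_T'$ concentrates at one point as $T\to0$. We use instead Bogoliubov's inequality, in the form given in \cite{DLS}. We apply it to a slowly varying displacement of the electrons on a small patch of the Fermi surface, so that the rest of $F$ plays no role. Solutions then come from a convex functional of the potential, as in Nier's work \cite{Nier} and as suggested in \cite[Remark 1.6]{Levitt}. The upper bound used for Theorem \ref{thm:unique} adapts the method of \cite{FLLS,Rumin}. For Theorem \ref{thm:friedel}, we compare the equation at distance $L$ with the equation at a temperature close to $1/L$, allowing $H_V$ to have eigenvalues at the Fermi level.

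\begin{remark}[Metals and insulators]\label{rem:gap}
For $T>0$ the fibers of $\chi_T$ are continuous, and the expectation of the fiber at $0$ in the normalized constant function is $\int f_T'\,d\mathcal N$ \cite[Lemmas 4.1 and 5.2]{Levitt}. This shows that {\rm(B)} implies {\rm(D)}. If $\varepsilon_F$ is in a gap, it shows that $\|(-\Delta-\chi_T)^{-1}\|\to\infty$ as $T\to0$, so that the second bound in \eqref{eq:uniform} fails. Therefore, outside a discrete set of Fermi levels, \eqref{eq:uniform} holds if and only if $\varepsilon_F$ belongs to the spectrum.
\end{remark}

\begin{remark}[Friedel oscillations]
A tail of size $|x|^{-3}$ allows exactly the exponents $N<3/2$. For the free gas, $\chi_T$ is the Lindhard multiplier. At $T=0$ it has a singularity $s\log|s|$, with $s=|q|-2\sqrt{\varepsilon_F}$. At $T>0$ it has branch points at $|q|=2\sqrt{\varepsilon_F\pm i\pi T}$. For the linear response to a point charge, one can therefore neither reach $N=3/2$ nor improve the order of the rate $cT$.
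\end{remark}

\begin{remark}[Limitations]
We do not prove uniqueness at $T=0$ without {\rm(B)}, nor an asymptotic formula or a lower bound for the tail of the nonlinear solution. As in \cite{Levitt}, $W_\per$ and $\varepsilon_F$ are arbitrary, and we keep them fixed as $T$ varies.
\end{remark}

Sections \ref{sec:not} and \ref{sec:gen} contain notations and general estimates. Section \ref{sec:resp} bounds the response of a metal from below and from above. We prove Theorems \ref{thm:metal} and \ref{thm:unique} in Section \ref{sec:defect}, and Theorem \ref{thm:friedel} in Section \ref{sec:curved}.

\section{Notations}\label{sec:not}

We write $\cR^*$ for the dual lattice, $\BZ$ for the Brillouin zone and $\la x\ra=\sqrt{1+|x|^2}$. The fibers $H_k=(-i\nabla+k)^2+W_\per-\varepsilon_F$ act on $L^2_\per$. The Fourier transform is unitary. The norm of $L^p$ is $\|\cdot\|_p$, and $\|A\|_{p,q}$ is the norm of $A$ from $L^p$ to $L^q$. Indices equal to $2$ are omitted, except in $\|A\|_{p,2}$ and $\|A\|_{2,q}$. The Schatten classes are $\Sch_p$, and $\rho[A](x)=A(x,x)$ is the density of $A$.

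Charges and the potentials $V,V'$ are real, while test functions may be complex. The number $\Lambda\ge1$ is a bound on $\|V\|$ and $\|V'\|$. Constants $c,C>0$ may depend on $W_\per$, $\varepsilon_F$ and $T_0$, but never on $T\in(0,T_0]$ or on the spectral parameter $z$. A dependence on $\Lambda$ is shown by a subscript. We set
\[
R_V=(z-H_V)^{-1},\qquad\omega=|z|,\qquad Q_V=f_T(H_V)-f_T(H),\qquad\Pi_\delta=\one(\delta/2<|H|\le\delta).
\]

\section{General results and estimates}\label{sec:gen}

\subsection{Resolvents and densities}
An operator $A$ from $L^2$ to $L^\infty$ has a kernel that is uniformly square integrable in its second variable. Therefore
\begin{equation}\label{eq:dens}
\|UA\|_\HS\le\|U\|\|A\|_{2,\infty},\qquad\|\rho[AB]\|\le\|A\|_{2,\infty}\|B\|_\HS,\qquad\|\rho[AA^*]\|_\infty=\|A\|_{2,\infty}^2.
\end{equation}
The potentials $W_\per+V$ are infinitesimally $\Delta$-bounded, uniformly for $\|V\|\le\Lambda$. Hence $\|(1-\Delta)(H_V+i)^{-1}\|\le C_\Lambda$, and $H_V\ge-\Sigma/2$ for some $\Sigma=\Sigma_\Lambda\ge T_0$. Since $H^2\subset L^\infty$, the kernel of $f_T(H_V)$ is bounded by $C_\Lambda$.

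Let $\cC_T$ be the boundary of $\{\Re z>-\Sigma,\ |\Im z|<T+|\Re z|\}$. For $z\in\cC_T$ and $\lambda\ge-\Sigma/2$ we have $\omega\ge T$ and $|z-\lambda|\ge c(\omega+|\lambda|)$, so that
\begin{equation}\label{eq:res}
\|R_V\|\le C/\omega,\qquad\|R_V\|_{2,\infty}\le C_\Lambda(1+\omega^{-1}).
\end{equation}
For $T\le\tau\le T_0$, $f_\tau$ has no pole inside $\cC_T$, and on $\cC_T$
\begin{equation}\label{eq:fermi}
|f_\tau(z)|\le C_\Lambda e^{-c\omega},\qquad|f_T(z)-f_\tau(z)|\le Ce^{-c\omega/\tau}.
\end{equation}
In particular $f_\tau(H_V)=\frac1{2\pi i}\int_{\cC_T}f_\tau(z)R_V\,dz$. Bloch eigenfunctions of bounded energy are uniformly bounded, so (D) implies, for $\delta\le1$,
\begin{equation}\label{eq:dos}
\|\one(|H|\le\delta)\|_{2,\infty}^2\le C\delta,\qquad\|e^{-|H|/8T}\|_{2,\infty}^2\le CT,\qquad\|R_0\|_{2,\infty}^2\le C(1+\omega^{-1}).
\end{equation}

\subsection{The response operator}
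For $T>0$, define $M=M_T(V,V')$ by
\begin{equation}\label{eq:M}
\la U',MU\ra=-\frac1{2\pi i}\int_{\cC_T}f_T(z)\Tr(\overline{U'}R_VUR_{V'})\,dz.
\end{equation}
The maps $B\mapsto H_VB$ and $B\mapsto BH_{V'}$ are commuting self-adjoint operators on $\HS$. We write $g\circ B$ for the action of a function $g(\lambda,\lambda')$ of these two operators. Let $\sigma_U$ be the positive measure on $\R^2$ with $\sigma_U(I\times J)=\|\one_I(H_V)U\one_J(H_{V'})\|_\HS^2$. It satisfies $\iint\la\lambda\ra^{-2}d\sigma_U\le C_\Lambda\|U\|^2$. For a Lipschitz function $g$, let $g^{[1]}(\lambda,\lambda')=\frac{g(\lambda)-g(\lambda')}{\lambda-\lambda'}$. If $K$ is bounded and $H_VK-KH_{V'}\in\HS$, then \cite{BS}
\begin{equation}\label{eq:doi}
g(H_V)K-Kg(H_{V'})=g^{[1]}\circ(H_VK-KH_{V'}).
\end{equation}

\begin{lemma}\label{lem:M}
$M_T(V,V')$ is self-adjoint and non-negative on $L^2$, has norm at most $C_\Lambda/T$, and is norm continuous in $(V,V')$. With $m_T=-f_T^{[1]}$,
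\begin{gather}
G_T(V)-G_T(V')=-M_T(V,V')(V-V'),\qquad\la U,MU\ra=\iint m_T\,d\sigma_U,\label{eq:secant}\\
0\le m_T(\lambda,\lambda')\le\frac C{T+|\lambda|+|\lambda'|}.\label{eq:m}
\end{gather}
\end{lemma}
\begin{proof}
The bound, the continuity and the first identity follow from \eqref{eq:dens}--\eqref{eq:fermi} and the resolvent identity. For $U'=U$, the trace in \eqref{eq:M} is $\iint(z-\lambda)^{-1}(z-\lambda')^{-1}d\sigma_U$, and Cauchy's formula gives the second identity. Finally, let $\mu=\max(|\lambda|,|\lambda'|)$. We always have $0\le m_T\le1/T$. If $|\lambda-\lambda'|\ge\mu/2$ then $m_T\le2/\mu$, and otherwise $m_T\le T^{-1}e^{-\mu/2T}$.
\end{proof}

In particular $G_T$ is $C^1$ on $L^2$, with $G_T'(V)=-M_T(V,V)$.

\subsection{The Fermi surface}
The next lemma is a variant of the argument of Thomas \cite{Thomas}, for lines of any direction.

\begin{lemma}\label{lem:lines}
For every $\varepsilon_F$, $F$ meets every line in a discrete set. In particular $H$ has no eigenvalue, and under {\rm(M)} there are three regular points at which the vectors $\nabla E$ are linearly independent.
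\end{lemma}
\begin{proof}
Let $k=k_0+sn$ with $|n|=1$. By the analytic Fredholm theorem, it is enough to find one $s\in\C$ for which $H_k$ is invertible. For $K\in\cR^*$ we have $(k+K)^2=(s-s_K)(s-\overline{s_K})$, where $s_K=-(k_0+K)\cdot n+i|(k_0+K)\times n|$. Thus
\[
\|(W_\per-\varepsilon_F)((-i\nabla+k)^2)^{-1}\|_\HS^2=C\sum_K|s-s_K|^{-2}|s-\overline{s_K}|^{-2},
\]
and we want this to be less than $1$. Let $t$ be large and $|s-it|\le1$, so that $|s-\overline{s_K}|\ge\max(t-1,|s-s_K|)$. For $r\ge1$, the $K$ with $|s_K-it|\le r$ lie in a solid torus, and there are at most $C(t+r)r^2$ of them. Summing over dyadic $r$, the terms with $|s_K-it|>2$ contribute $O(t^{-1}\log t)$. There are $O(t)$ other points $s_K$. Removing discs of radius $ct^{-1/2}$ around them leaves half of the disc $|s-it|\le1$, and on this set their contribution has mean $O(t\cdot t^{-2}\log t)$. This proves the first claim, and $F$ has measure zero.

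Near a regular point, $F$ is a smooth surface of regular points. If all its normals were orthogonal to some vector $n$, it would contain segments parallel to $n$.
\end{proof}

\begin{lemma}\label{lem:generic}
{\rm(M)} holds for all $\varepsilon_F\in\sigma(-\Delta+W_\per)$ outside a discrete set.
\end{lemma}
\begin{proof}
The ordered band functions $E_n$ of $-\Delta+W_\per$ are locally eigenvalues of analytic Hermitian matrices, hence continuous and subanalytic on the torus. Let $Z_n$ be the set where the multiplicity of $E_n$ is not locally constant, or else $\nabla E_n=0$. It is subanalytic. It is nowhere dense, by upper semicontinuity of the multiplicity and Lemma \ref{lem:lines}. Hence $\dim Z_n\le2$, and only finitely many level sets of $E_n|_{Z_n}$ have dimension $2$ (see \cite{vdDM} for this dimension theory). If $\varepsilon_F$ is interior to the range of $E_n$, the set $\{E_n=\varepsilon_F\}$ disconnects the torus, so its dimension is $2$. With finitely many exceptions for each band, it therefore contains a point outside $Z_n$, which is regular.
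\end{proof}

\section{The response of a metal}\label{sec:resp}

\subsection{Lower bound}
Let $O$ be a small ball around a regular point, on which $|E|\le1$ and $\nabla E\ne0$. The eigenprojector $P_k$ of $E(k)$ is analytic on $O$, of rank $d$. Choose an orthonormal basis $(u_{lk})_{l\le d}$ of its range, smooth in $k$ with values in $H^2_\per\subset L^\infty$, with $|u_{lk}|^2$ of mean $1$. For real $\zeta\in C_c^\infty(O)$, we call \emph{patch operator} the periodic operator $a$ with fibers $\zeta(k)P_k$. It commutes with $H$, and
\begin{equation}\label{eq:patch}
(g(H)a)(x,y)=(2\pi)^{-3}\sum_l\int g(E(k))\zeta(k)e^{ik\cdot(x-y)}u_{lk}(x)\overline{u_{lk}(y)}\,dk.
\end{equation}
Hence $a(x,y)$ decays faster than any power of $x-y$. By the coarea formula, the kernel of $g(H)a$ is bounded by $C\|g\|_{L^1(\R)}$. Define
\[
\|B\|_*^2=\iint\la x-y\ra^6|B(x,y)|^2dx\,dy.
\]
Multiplication on either side by $a$ is bounded for this norm, and multiplication by a function $X$ has norm at most $\|X\|_\infty$. Moreover,
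\begin{gather}
\|Ua\|_*\le C\|U\|,\qquad\|[a,X]\|_*\le C\|\nabla X\|,\qquad|\Tr(B[f_T(H),X])|\le C\|B\|_*\|\nabla X\|,\label{eq:star}\\
\|g(H)a\|_{2,\infty}\le C\|g\|_{L^2(\R)},\qquad\|Bg(H)a\|_\HS\le C\|B\|_*\|g\|_{L^2(\R)}.\label{eq:trace}
\end{gather}
For \eqref{eq:star} we use $\|X(\cdot+h)-X\|\le|h|\|\nabla X\|$, the boundedness of the kernel of $f_T(H)$, and $\int|h|^2\la h\ra^{-6}dh<\infty$. For \eqref{eq:trace} we use the bound on the kernel of $|g|^2(H)a^2$, and $\int(\int|B(x,y)|dy)^2dx\le C\|B\|_*^2$.

\begin{lemma}\label{lem:error}
For $X\in L^2\cap L^\infty$, we have $|\Tr(BXaQ_V)|\le C\Lambda\|B\|_*\|X\|_{12}$.
\end{lemma}
\begin{proof}
Write $a=\sum_\delta a\Pi_\delta$, with $\delta\le1$ dyadic, and let $\tilde a$ be a patch operator with $a\tilde a=a$. By \eqref{eq:doi}, \eqref{eq:m} and \eqref{eq:trace},
\[
\|Q_V\tilde a\Pi_\delta\|_\HS\le C\delta^{-1}\|V\tilde a\Pi_\delta\|_\HS\le C\Lambda\delta^{-1/2}.
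\]
Normalize $\|X\|_{12}=1$ and split $X=X_1+X_2$, where $X_1=X\one(|X|\le\delta^{1/12})$. Then $\|X_2\|\le\delta^{-5/12}$. Since $\|Q_V\|\le1$, \eqref{eq:trace} gives
\[
|\Tr(BXa\Pi_\delta Q_V)|\le\|BX_1a\Pi_\delta\|_\HS\|\tilde a\Pi_\delta Q_V\|_\HS+\|B\|_\HS\|X_2a\Pi_\delta\|_\HS\le C\Lambda\delta^{1/12}\|B\|_*,
\]
which is summable.
\end{proof}

We can now prove the key estimate. Let $U^\kappa$ be the part of $U$ with frequencies $|q|>\kappa$.

\begin{lemma}\label{lem:coercive}
Assume {\rm(M)}. There are $c,C$, independent of $\Lambda$ and $T$, such that with $\kappa=c\Lambda^{-4}$
\begin{equation}\label{eq:coercive}
\|U\|^2\le C\big(\la U,M_T(V,V')U\ra+\|U^\kappa\|^2\big)\qquad\text{for all }U\in L^2.
\end{equation}
In particular, $-\Delta+M_T(V,V')\ge c_\Lambda(1-\Delta)$.
\end{lemma}
\begin{proof}
\textbf{Step 1: Bogoliubov's inequality.} By density we may assume that $\widehat U$ vanishes near $0$. Take a patch operator $a$ centered at a regular point, and set
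\[
\beta=d\int\zeta^2f_T'(E)\nabla E\,dk,\qquad\widehat X(q)=\one(|q|\le\kappa)\frac{\beta\cdot q}{|q|^2}\widehat U(q),\qquad K=aXa.
\]
By the coarea formula $|\beta|\le C$. Hence $\|\nabla X\|\le C\|U\|$ and $\|X\|_\infty\le C\kappa^{1/2}\|U\|$, and the Sobolev inequality gives $\|X\|_{12}\le C\kappa^{1/4}\|U\|$. With the patch operator $a'=Ha$, let
\begin{align*}
B&=H_VK-KH_{V'}=[a',X]a-[a,X]a'+VK-KV',\\
D&=f_T(H_V)K-Kf_T(H_{V'})=a[f_T(H),X]a+Q_VK-KQ_{V'}.
\end{align*}
For $\kappa\le\Lambda^{-4}$, \eqref{eq:star} gives $\|B\|_*\le C\|U\|$. Then \eqref{eq:star} and Lemma \ref{lem:error}, applied also to the adjoint of the term containing $Q_VK$, give $|\Tr(B^*D)|\le C\|U\|^2$. By \eqref{eq:doi}, $D=-m_T\circ B$. The Cauchy-Schwarz inequality with weight $m_T$ yields
\[
|\Tr(\overline UD)|^2\le\la U,MU\ra\,|\Tr(B^*D)|\le C\la U,MU\ra\|U\|^2.
\]
Here $\Tr(\overline UD)$ is the scalar product in $\HS$ of $U(H_{V'}+i)^{-1}$ and $D(H_{V'}-i)$.

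\textbf{Step 2: the main term.} By Lemma \ref{lem:error} and \eqref{eq:star}, the terms $Q_VK$ and $KQ_{V'}$ contribute at most $C\Lambda\kappa^{1/4}\|U\|^2$ to $\Tr(\overline UD)$. In the remaining term, $U^\kappa$ contributes at most $C\|U^\kappa\|\|U\|$. We compute the rest from \eqref{eq:patch}. Because $O$ and $\kappa$ are small, only the mean values of the periodic functions $u_{lk}\overline{u_{l'k'}}$ appear, and
\begin{gather*}
\Tr\big(\overline{(U-U^\kappa)}\,a[f_T(H),X]a\big)=(2\pi)^{-3}\int\overline{\widehat U(q)}\widehat X(q)b(q)\,dq,\\
b(q)=\int\zeta(k+q)\zeta(k)\big(f_T(E(k+q))-f_T(E(k))\big)\Tr(P_{k+q}P_k)\,dk.
\end{gather*}
We shift $k$ in the first half of $b$, and use $\Tr(P_{k+q}P_k)=d+O(|q|^2)$ and $0\le f_T\le1$. Uniformly in $T$, we find
\[
b(q)=-d\int f_T(E)\,q\cdot\nabla(\zeta^2)\,dk+O(|q|^2)=\beta\cdot q+O(|q|^2).
\]
Altogether,
\begin{equation}\label{eq:onepatch}
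\int_{|q|\le\kappa}\frac{(\beta\cdot q)^2}{|q|^2}|\widehat U|^2dq\le C\|U\|\big(\la U,MU\ra^{1/2}+\|U^\kappa\|+\Lambda\kappa^{1/4}\|U\|\big).
\end{equation}

\textbf{Step 3: three patches.} Take small patches around the three points of Lemma \ref{lem:lines}, with $\zeta\ne0$ at their centers. For each of them $\int\zeta^2|f_T'(E)|dk=\int|f_T'(\lambda)|n(\lambda)d\lambda$, where $n\ge0$ is continuous, compactly supported, and $n(0)>0$. This integral stays between two positive constants for $T\in(0,T_0]$. The vector $-\beta$ is $d$ times this integral times an average of $\nabla E$ over the patch. Hence $\sum_{j=1}^3(\beta_j\cdot q)^2\ge c|q|^2$. We add the three inequalities \eqref{eq:onepatch} and take $\Lambda\kappa^{1/4}$ small to get \eqref{eq:coercive}. The last claim follows from $\|U^\kappa\|\le\kappa^{-1}\|\nabla U\|$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:nesting}
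Assume that all points of $F$ are regular and that $F$ is not nested. There is $\theta\in(0,1]$ such that $\|\chi_T-\chi_\tau\|\le C\tau^\theta$ for small $\tau$ and $0<T\le\tau$. In particular {\rm(B)} holds.
\end{lemma}
\begin{proof}
For small $\eta$, the spectrum of $H_k$ in $(-\eta,\eta)$ consists of at most one eigenvalue $E(k)$, which is analytic with $|\nabla E|\ge c$. Thus (D) holds. We must estimate $\iint(m_T-m_\tau)d\sigma_U$ for $V=V'=0$. Distinguishing the same two cases as for \eqref{eq:m}, we find
\[
|m_T-m_\tau|\le C\delta^{-1}(e^{-|\lambda|/2\tau}+e^{-|\lambda'|/2\tau})\qquad\text{if }\max(|\lambda|,|\lambda'|)\ge\delta.
\]
By \eqref{eq:dos}, this region contributes at most $C\tau\delta^{-1}\|U\|^2$. With $U_q$ the Bloch transform of $U$, a function $g$ supported in $(-\eta,\eta)^2$ has
\[
\iint g\,d\sigma_U=C\int_\BZ\int_\BZ g(E(k+q),E(k))A_q(k)\,dk\,dq,\qquad A_q(k)=\|P_{k+q}U_qP_k\|_\HS^2,
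\]
and $\|A_q\|_{C^1}\le C\|U_q\|^2$. Since $\chi_T$ is periodic, we can treat small $q$ and the other $q$ separately.

For $|q|\le q_0$ small, take $\delta$ fixed and insert smooth cutoffs in $\lambda$ and $\lambda'$. We have $m_T(E(k+q),E(k))=\int_0^1|f_T'(E_t(k))|dt$, where $E_t=tE(\cdot+q)+(1-t)E$ has no critical point. By the coarea formula, the integral over $k$ is $\int_0^1\int|f_T'(\lambda)|n_t(\lambda)d\lambda\,dt$, with $n_t$ Lipschitz of constant $C\|U_q\|^2$. It equals $\int_0^1n_t(0)dt+O(T\|U_q\|^2)$.

For $q$ at distance at least $q_0$ from $\cR^*$, we claim that for some $\theta>0$
\[
|\{k\in\BZ,\ |E(k)|\le\delta,\ |E(k+q)|\le\delta\}|\le C\delta^{1+2\theta}.
\]
By compactness, we may work near a pair $(k_1,q_1)$ with $k_1,k_1+q_1\in F$. Use analytic coordinates $(E(k),y)$, $y\in\R^2$. Since $F$ is not nested, $E(k+q_1)$ does not vanish identically on $\{E(k)=0\}$. Some directional derivative in $y$, of some order $j\ge1$, is then non-zero at $k_1$, and it remains so for nearby $(k,q)$. The van der Corput sublevel estimate \cite{CCW} bounds the measure in $y$ by $C\delta^{1/j}$, which proves the claim. By \eqref{eq:m} and a dyadic sum, the region $|\lambda|,|\lambda'|\le\delta$ contributes $O(\delta^{2\theta})$. We conclude by taking $\delta=\sqrt\tau$.
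\end{proof}

The next lemma is the Lieb-Thirring argument of \cite{FLLS}, with square roots added to handle the thermal tails.

\begin{lemma}\label{lem:LT}
Under {\rm(B)}, $\|G_T(V)\|\le C_\Lambda\|V\|$. Moreover, for $V\in L^1\cap L^2$, $G_T(V)$ converges in $L^2$ as $T\to0$.
\end{lemma}
\begin{proof}
Let $\cE=-\la V,G_T(V)\ra=\iint m_T\,d\sigma_V$, with $V'=0$, and $P_\pm=\one(\pm H>0)$. It is enough for the first claim to show that $\|G_T(V)\|^2\le C_\Lambda(\cE+\|V\|^2)$.

\textbf{Step 1: off-diagonal blocks.} By \eqref{eq:doi} and \eqref{eq:m}, $\|Q_V(T+|H|)^{1/2}\|_\HS^2\le C\cE$. For $\lambda\lambda'\le0$ we have $m_T^{-1}\le C(T+|\lambda|+|\lambda'|)$. The Cauchy-Schwarz inequality for the pair $(H,H)$ gives
\[
|\Tr(UP_\pm Q_VP_\mp)|^2\le C\|\chi_T\|\|U\|^2\cE,
\]
so that $\|\rho[P_\pm Q_VP_\mp]\|^2\le C\cE$.

\textbf{Step 2: diagonal blocks.} Let $g=\sqrt{f_T}$, $S=(g(H_V)-g(H))P_+$ and $g_+=g(H)P_+$. Then $P_+Q_VP_+=S^*S+S^*g_++g_+S$. For $\lambda'\ge0$,
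\[
(T+\lambda')|g^{[1]}(\lambda,\lambda')|^2\le2m_T(\lambda,\lambda')+CT^{-1}e^{-\lambda'/4T}.
\]
Indeed, if $|\lambda-\lambda'|\ge(T+\lambda')/2$ we use $|g(\lambda)-g(\lambda')|^2\le|f_T(\lambda)-f_T(\lambda')|$, and otherwise $|g'(\lambda)|\le T^{-1}e^{-\lambda/2T}$. With \eqref{eq:doi} and \eqref{eq:dos}, we obtain
\[
\|S(T+|H|)^{1/2}\|_\HS^2\le C(\cE+\|V\|^2).
\]
Since $\|g_+\|_{2,\infty}^2\le CT$, this controls $\|\rho[g_+S]\|^2$ by \eqref{eq:dens}.

Now let $\varrho=\rho[S^*S]$. It is bounded by $C_\Lambda$, because $S^*$ maps $L^2$ to $H^2$. Let $\varrho_\delta$ be the density of $\one(|H|>\delta)S^*S\one(|H|>\delta)$. Since $\|S\|\le1$, \eqref{eq:dos} gives $\sqrt\varrho\le\sqrt{\varrho_\delta}+C\sqrt\delta$ for $\delta\le1$. Thus $\varrho_\delta(x)\ge\varrho(x)/4$ for $\delta\le c_\Lambda\varrho(x)$, and
\[
\|S|H|^{1/2}\|_\HS^2=\int_0^\infty\int\varrho_\delta\,dx\,d\delta\ge c_\Lambda\|\varrho\|^2.
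\]
The block $P_-Q_VP_-$ is treated in the same way with $g=\sqrt{1-f_T}$. The bound on $\varrho$ then comes from $\|P_-\|_{2,\infty}\le C$.

\textbf{Step 3: convergence.} Let $V\in L^1\cap L^2$ and $z=i\delta$. By \eqref{eq:res} and \eqref{eq:dos}, $R_V-R_0=R_VVR_0$ has norm $O(\delta^{-1})$ and trace norm $O(\delta^{-3/2})$. By \eqref{eq:m},
\[
\|Q_V\Pi_\delta\|_\HS^2\le C\iint\frac{\delta^2\,d\sigma_V}{|z-\lambda|^2|z-\lambda'|^2}=C\delta^2\|R_V-R_0\|_\HS^2=O(\delta^{-1/2}).
\]
Hence $\|\rho[Q_V\one(|H|\le\delta)]\|=O(\delta^{1/4})$, uniformly in $T$. For fixed $\delta$, the function $\la\lambda\ra\la\lambda'\ra m_T$ is bounded on $\{\lambda,\lambda'\ge-\Sigma,\ |\lambda'|>\delta\}$, uniformly in $T$, and converges pointwise. So $Q_V\one(|H|>\delta)(H+i)$ converges in $\HS$ by dominated convergence, and we conclude with \eqref{eq:dens}.
\end{proof}

\section{The defect problem}\label{sec:defect}

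We assume (M) throughout this section. We begin with an estimate of Combes-Thomas type \cite{CT}. Placing the whole weight on the periodic resolvent gives the rate $cT$, whatever the spectrum of $H_V$.

\begin{lemma}\label{lem:CT}
Assume {\rm(D)}, and let $\cL=-\Delta+M_T(V,0)$. For $p\in\C^3$ with $|p|\le c_\Lambda T$, the operator $\cL_p=e^{ip\cdot x}\cL e^{-ip\cdot x}$ satisfies
\[
\|\cL_p-\cL\|_{L^2\to H^{-1}}\le C_\Lambda|p|/T,\qquad\|\cL_p^{-1}\|_{H^{-1}\to H^1}\le C_\Lambda,\qquad\|\cL_p^{-1}\|_{H^{-2}\to L^2}\le C_\Lambda/T,
\]
and $\cL_p^{-1}=e^{ip\cdot x}\cL^{-1}e^{-ip\cdot x}$ on compactly supported elements of $H^{-2}$.
\end{lemma}
\begin{proof}
Let $S_p=2p\cdot(-i\nabla)+p\cdot p$. On $\cC_T$ we have $\|S_pR_0\|\le C_\Lambda|p|(1+\omega^{-1})\le1/2$. Define $M_p$ by \eqref{eq:M}, with $R_{V'}$ replaced by
\[
(z-H-S_p)^{-1}=R_0+R_0ZR_0,\qquad Z=(1-S_pR_0)^{-1}S_p.
\]
This is analytic in $p$, and $M_p=e^{ip\cdot x}Me^{-ip\cdot x}$ for real $p$ by cyclicity of the trace. Let $\Pi=\one(|H|\le1)$. Then $\|Z\Pi\|+\|ZR_0(1-\Pi)\|\le C_\Lambda|p|$, and
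\begin{align*}
|\Tr(\overline{U'}R_VUR_0ZR_0)|&\le\|UR_0\|_\HS\big(\|R_V\|\|Z\Pi\|\|R_0\overline{U'}\|_\HS+\|\overline{U'}R_V\|_\HS\|ZR_0(1-\Pi)\|\big)\\
&\le C_\Lambda|p|(1+\omega^{-2})\|U\|\|U'\|
\end{align*}
by \eqref{eq:res} and \eqref{eq:dos}. Integrating gives $\|M_p-M\|\le C_\Lambda|p|/T$, which is the first bound for $\cL_p=(-i\nabla-p)^2+M_p$. The second follows from Lemma \ref{lem:coercive}. The third follows from $\|M_p\|\le C_\Lambda/T$ and
\[
\cL_p^{-1}=(1-\Delta)^{-1}+\cL_p^{-1}(1-\Delta-\cL_p)(1-\Delta)^{-1}.
\]
The conjugation identities hold for real $p$. Tested against $C_c^\infty$ functions, they extend to complex $p$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metal}]
\textbf{Step 1: existence.} Let
\[
\Phi_T(V)=-\int_0^1\la G_T(tV),V\ra dt=\int_0^1t\,\la V,M_T(tV,0)V\ra dt.
\]
Since $G_T'$ is symmetric and non-positive, $\Phi_T$ is convex and non-negative on $L^2$, with gradient $-G_T$. By \eqref{eq:coercive}, $\Phi_T(V)\ge c\|V\|^2-\|V^\kappa\|^2$ for $\|V\|\le\Lambda$. For $\|V\|\ge\Lambda$, convexity gives $\Phi_T(V)\ge\frac{\|V\|}\Lambda\Phi_T(\Lambda V/\|V\|)$. Therefore, for all $V\in L^2$ and all $\Lambda\ge1$,
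\begin{equation}\label{eq:superlinear}
\Phi_T(V)\ge c\Lambda\|V\|-\Lambda\|V^\kappa\|-c\Lambda^2.
\end{equation}
Write $\nu=h-\Delta Y$ with $h\in H^{-1}$ and $Y\in L^2$. For $\nu\in H^{-2}$ one can take $h=Y=(1-\Delta)^{-1}\nu$. On real $U\in H^1$, consider
\[
J_T(U)=\tfrac12\|\nabla U\|^2+\Phi_T(Y+U)-\la h,U\ra.
\]
Apply \eqref{eq:superlinear} with $c\Lambda\ge\|h\|_{H^{-1}}+1$, and use $\|(Y+U)^\kappa\|\le\|Y\|+\kappa^{-1}\|\nabla U\|$. We get $J_T(U)\ge\frac14\|\nabla U\|^2+\|U\|-C'$, where $C'$ depends only on bounds for $\|h\|_{H^{-1}}$ and $\|Y\|$. The continuous convex functional $J_T$ thus has a minimizer $U_T$. The potential $V_T=Y+U_T$ solves \eqref{eq:rhf}, and
\begin{equation}\label{eq:apriori}
\tfrac14\|\nabla U_T\|^2+\|U_T\|\le C'+\Phi_T(Y).
\end{equation}

\textbf{Step 2: uniqueness and uniform bounds.} Let $V,V'\in L^2$ be solutions for $\nu,\nu'$, with $\nu-\nu'\in H^{-1}$. Then $(-\Delta+M_T(V,V'))(V-V')=\nu-\nu'$. Hence $V-V'\in H^1$, and Lemma \ref{lem:coercive} gives $\|V-V'\|_{H^1}\le C_\Lambda\|\nu-\nu'\|_{H^{-1}}$. This proves (i). For $\nu\in\cD$ we can choose $Y\in L^1\cap L^2$. Since $G_T(tY)$ is uniformly bounded in $L^\infty$, $\Phi_T(Y)$ is bounded independently of $T$, and \eqref{eq:uniform} follows from \eqref{eq:apriori}.

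\textbf{Step 3: zero temperature.} Let $T_n\to0$ and $V_{T_n}\rightharpoonup V$. As $U_{T_n}$ is bounded in $H^1$, the convergence is strong in $L^2_{\rm loc}$. Hence $H_{V_{T_n}}\to H_V$ on the common core $C_c^\infty$, and so in the strong resolvent sense. Up to a subsequence, $\gamma_n=f_{T_n}(H_{V_{T_n}})$ converges weakly to an operator $\gamma$. Comparing $f_{T_n}$ with fixed continuous functions gives $\one(H_V<0)\le\gamma\le\one(H_V\le0)$. The operators $(1-\Delta)\gamma_n(1-\Delta)$ are uniformly bounded, and $(1-\Delta)^{-1}\phi(1-\Delta)^{-1}\in\Sch_1$ for $\phi\in L^1$. Thus $\rho[\gamma_n]\to\rho[\gamma]$ as distributions. Likewise $\rho[f_{T_n}(H)]\to\rho[\one(H<0)]$, since $H$ has no eigenvalue. We can pass to the limit in \eqref{eq:rhf}, which completes (ii).

\textbf{Step 4: exponential decay.} With $V=V_T$ and $\cL$ as in Lemma \ref{lem:CT}, the equation is $\cL V=\nu$. Hence, for $|p|\le cT$,
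\[
e^{ip\cdot x}V-V=\cL_p^{-1}\big((e^{ip\cdot x}-1)\nu-(\cL_p-\cL)V\big).
\]
The first term in the parentheses is $O(T)$ in $H^{-2}$ and the second is $O(1)$ in $H^{-1}$. The right-hand side is therefore bounded in $L^2$. Imaginary values of $p$ give (iii).
\end{proof}

We now pass the coercivity to $T=0$, for arbitrary occupations of the Fermi level. For $T>0$, $g\in G_T(V)$ means $g=G_T(V)$.

\begin{lemma}\label{lem:monotone}
Assume {\rm(B)}. Let $T\in[0,T_0]$, $g\in G_T(V)$ and $g'\in G_T(V')$. Then $\|g\|\le C_\Lambda$ and, if $U=V-V'\in H^1$,
\begin{equation}\label{eq:monotone}
\|\nabla U\|^2-\la U,g-g'\ra\ge c_\Lambda\|U\|_{H^1}^2.
\end{equation}
\end{lemma}
\begin{proof}
For $T>0$ this is contained in Lemmas \ref{lem:coercive} and \ref{lem:LT}. Let $P=\one(H_V=0)$. As $T\to0$, $G_T(V)$ converges weakly in $L^2$ to the element $G_+(V)$ of $G_0(V)$ in which $P$ is half filled. Any $g\in G_0(V)$ is of the form $G_+(V)+\rho[\Theta]$, with $-P/2\le\Theta\le P/2$.

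Let $U\in L^2$ be any real function and $(\psi_j)$ an orthonormal basis of the range of $P$. In \eqref{eq:secant} for the pair $(V+U,V)$, keep only the part $\lambda'=0$. We have $U\psi_j=H_{V+U}\psi_j$, and $\lambda^2m_T(\lambda,0)$ increases to $|\lambda|/2$ as $T\to0$. Hence
\[
-\la U,G_+(V+U)-G_+(V)\ra\ge\frac12\sum_j\la\psi_j,|H_{V+U}|\psi_j\ra\ge\frac12\sum_j|\la\psi_j,U\psi_j\ra|.
\]
Taking $U\ge0$ of norm $1$ shows that $\|\rho[P]\|\le C_\Lambda$, so $\|g\|\le C_\Lambda$. It follows that $PUP$ is trace class. For a basis that diagonalizes it, the right-hand side is at least $|\la U,\rho[\Theta]\ra|$. Thus $\la U,G_+(V+U)-g\ra\le0$.

Now let $U=V-V'$. Applying this at $V$ with $-U/4$, and at $V'$ with $U/4$, we get
\[
-\la U,g-g'\ra\ge-\la U,G_+(V-U/4)-G_+(V'+U/4)\ra=\lim_{T\to0}\tfrac12\la U,M_T(V-U/4,V'+U/4)U\ra.
\]
Lemma \ref{lem:coercive} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
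\textbf{Step 1: existence and uniqueness.} Take $h=Y=(1-\Delta)^{-1}\nu$. By Lemma \ref{lem:LT}, $\Phi_T(Y)$ is bounded uniformly in $T$. So $U_T$ is bounded in $H^1$ by \eqref{eq:apriori}, and Step 3 of the previous proof gives a solution $V_0=Y+U_0$ at $T=0$. The difference of two solutions is in $H^2$, and it vanishes by \eqref{eq:monotone}. Applying \eqref{eq:monotone} to $V_T$ and $Y$ gives $\|U_T\|_{H^1}\le C\|Y+G_T(Y)\|\le C\|\nu\|_{H^{-2}}$, and the same bound follows for $U_0$.

\textbf{Step 2: convergence as $T\to0$.} By uniqueness, $U_T\rightharpoonup U_0$ in $H^1$. By Lemma \ref{lem:coercive}, $c\|U_T-U_0\|_{H^1}^2\le J_T(U_0)-J_T(U_T)$. The terms other than $\Phi_T$ have a non-positive upper limit. For $V'\in L^1\cap L^2$ close to $V_0$, convexity and Lemma \ref{lem:LT} give
\[
\Phi_T(V_0)-\Phi_T(V_T)\le C\|V_0-V'\|+\la G_T(V'),V_T-V_0\ra.
\]
The last term tends to zero because $G_T(V')$ converges strongly. We then let $V'\to V_0$.

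\textbf{Step 3: the iteration.} Let $D_n=V^{(n)}-V_T$, and let $g_n$ and $g$ be the densities of $V^{(n)}$ and $V_T$. Then
\begin{equation}\label{eq:err}
D_{n+1}=D_n+\alpha_n(1-\Delta)^{-1}(\Delta D_n+g_n-g).
\end{equation}
Since $\alpha_0=1$, we have $D_1=(1-\Delta)^{-1}(D_0+g_0-g)$, so $\|D_1\|_{H^1}\le r'$ for some $r'\ge1$ depending only on $r$. As long as $\|D_n\|_{H^1}\le r'$, Lemma \ref{lem:monotone} gives
\[
\|D_{n+1}\|_{H^1}^2\le(1-2c\alpha_n)\|D_n\|_{H^1}^2+C\alpha_n^2.
\]
Take $\alpha_*=1/c$ and $n_0\ge\max(1,C/c^2)$. By induction, $\|D_n\|_{H^1}^2\le r'^2(n_0+1)/(n+n_0)$.
\end{proof}

\section{Curved Fermi surfaces}\label{sec:curved}

We now assume (C). Choose $\xi\in C_c^\infty(\R)$, equal to $1$ near $0$, such that the level sets $\{E=\lambda\}$ are regular and curved for $\lambda$ in its support. Write $\xi(H)=\sum_ja_j$ as a finite sum of patch operators, with $|\nabla E-v_j|\le|v_j|/100$ on the $j$-th patch for some vector $v_j\ne0$. For a small fixed $\omega_0$, let
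\[
\cS=\{z,\ 0<|z|\le\omega_0,\ |\Re z|\le|\Im z|\}.
\]
The bounds \eqref{eq:res} and \eqref{eq:dos} also hold on $\cS$.

\subsection{Resolvent estimates}
Estimates of the following type are known in closely related settings: see \cite{Gutierrez,FS} for the Laplacian and \cite{Mandel} for periodic operators. We use the same methods.

\begin{lemma}\label{lem:green}
For $z\in\cS$, $b,b'\in L^4$ and every $m$,
\begin{gather}
|R_0(x,y)|\le C_m|x-y|^{-1}\la\omega(x-y)\ra^{-m},\label{eq:kernel}\\
\|R_0\|_{4/3,4}\le C,\qquad\|R_0\|_{4/3,2}+\|R_0\|_{2,4}\le C\omega^{-1/2},\label{eq:lap}\\
\|bR_0b'\|_{\Sch_4}\le C|\log\omega|\|b\|_4\|b'\|_4.\label{eq:schatten}
\end{gather}
If $g\in L^1\cap L^{4/3}$ is supported in $\{|y|\le r\}$, $r\ge1$, then for $|x|\ge10r$
\begin{equation}\label{eq:outgoing}
|R_0g(x)|\le\sum_j|a_j(R_0-R_0^*)g(x)|+C_m|x|^{-m}\|g\|_1.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: away from the Fermi level.} For a large constant $\Sigma'$, write $\frac{1-\xi(\lambda)}{z-\lambda}=-\frac1{\lambda+\Sigma'}+\frac{h(\lambda)}{(\lambda+\Sigma')^2}$, where $h$ is a constant plus a symbol of order $-1$, uniformly in $z$. The kernel of $(H+\Sigma')^{-1}$ is $O(e^{-|x-y|}/|x-y|)$ \cite[Section B.7]{Simon}. The norm of $h(H)$ between two unit cubes decays faster than any power of their distance, by the Helffer-Sj\"ostrand formula and the Combes-Thomas estimate \cite{GK}. Hence $(1-\xi(H))R_0$ has a kernel $O(|x-y|^{-1}\la x-y\ra^{-m})$. By Young's inequality, it satisfies all the bounds.

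\textbf{Step 2: one patch.} Let $\Im z>0$, the other case being symmetric. Then $a_jR_0=-i\int_0^\infty e^{itz}a_je^{-itH}dt$. Integrating by parts in \eqref{eq:patch}, the kernel of $a_je^{-itH}$ is $O((1+|x-y|+|t|)^{-m})$ unless $|x-y-tv_j|\le|tv_j|/10$. So the kernel of $a_jR_0$ decays rapidly outside a narrow cone around $v_j$, and that of $a_jR_0^*$ outside the opposite cone. If $x\cdot v_j\ge0$ then $a_jR_0^*g(x)$ is negligible, and otherwise $a_jR_0g(x)$ is. This proves \eqref{eq:outgoing}.

A smooth dyadic partition in $t$ gives $a_jR_0=\sum_\ell R^{(\ell)}$, with $\ell=1,2,4,\dots$ and $R^{(\ell)}=g_\ell(H)a_j$. On the support of $\xi$,
\[
|g_\ell(\lambda)|\le C\ell e^{-c\omega\ell}\la\ell(\lambda-\Re z)\ra^{-2}.
\]
When $|x-y|$ is comparable to $\ell$, we use the coarea formula in \eqref{eq:patch} and stationary phase on the level sets. Otherwise we use the rapid decay above. We obtain
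\[
|R^{(\ell)}(x,y)|\le C_m\ell^{-1}e^{-c\omega\ell}\la(x-y)/\ell\ra^{-m},\qquad\|R^{(\ell)}\|\le C\ell e^{-c\omega\ell}.
\]
Summing gives \eqref{eq:kernel}. These bounds control $bR^{(\ell)}b'$ in $\HS$ for $b,b'\in L^2$, and in norm for $b,b'\in L^\infty$. By interpolation $\|bR^{(\ell)}b'\|_{\Sch_4}\le Ce^{-c\omega\ell}\|b\|_4\|b'\|_4$, whence \eqref{eq:schatten}.

\textbf{Step 3: the bound \eqref{eq:lap}.} Expand $\zeta(k)u_{lk}(x)$ in a Fourier series in $k$. Its coefficients are summable in $L^\infty_x$. The Stein-Tomas theorem \cite{Stein} on each level set and the Cauchy-Schwarz inequality in $\lambda$ then give $\|g(H)a_j\|_{2,4}\le C\|g\|_{L^2(\R)}$. So, for sets $A,A'$ of finite measure,
\[
\sum_\ell|\la\one_{A'},R^{(\ell)}\one_A\ra|\le C\sum_\ell\min\big(\ell^{-1}|A||A'|,\ \ell^{1/2}|A|^{1/2}|A'|^{3/4}\big)\le C|A|^{2/3}|A'|^{5/6}.
\]
Thus $a_jR_0$ is of restricted weak type $(3/2,6)$, and by duality $(6/5,3)$. The Marcinkiewicz theorem gives the first bound in \eqref{eq:lap}. The others follow from $|\Im z|\|R_0g\|^2=|\Im\la g,R_0g\ra|$ and duality.
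\end{proof}

If $V=vu$ with $u=|V|^{1/2}$ and $\|V\|$ is small, then $\|uR_0v\|\le1/2$ on $\cS$ by \eqref{eq:lap}, and
\begin{equation}\label{eq:born}
R_V=R_0+R_0v(1-uR_0v)^{-1}uR_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:friedel}(ii)]
The limit $\chi_0$ exists by Lemma \ref{lem:nesting}. Let $V,V'$ be small and $z\in\cS$. By \eqref{eq:kernel}, Young's inequality and \eqref{eq:born}, $R_V$ satisfies \eqref{eq:schatten} and $\|bR_Vb'\|_\HS\le C\omega^{-1/2}\|b\|_4\|b'\|_4$. By the resolvent identity and H\"older's inequality in $\Sch_4\times\Sch_4\times\HS$,
\[
|\Tr(\overline{U'}R_VUR_{V'})-\Tr(\overline{U'}R_0UR_0)|\le C\omega^{-1/2}|\log\omega|^2(\|V\|+\|V'\|)\|U\|\|U'\|.
\]
This is integrable at $\omega=0$. Using \eqref{eq:res} on the rest of $\cC_T$, we get
\begin{equation}\label{eq:lip}
\|M_T(V,V')+\chi_T\|\le C(\|V\|+\|V'\|).
\end{equation}
Since $bR_Vb$ stays bounded as $z\to0$, $0$ is not an eigenvalue of $H_V$, and $G_0(V)=\{G_+(V)\}$. Taking for $M_0(V,V')$ a weak limit point of $M_T(V,V')$, the first identity in \eqref{eq:secant}, Lemma \ref{lem:coercive} and \eqref{eq:lip} extend to $T=0$. As in Lemma \ref{lem:CT}, $(-\Delta-\chi_T)^{-1}$ is bounded from $H^{-2}$ to $L^2$, now uniformly. The expansion follows from $(-\Delta+M_T(V_T,0))V_T=\nu$ and \eqref{eq:lip}.

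As long as the iterates are small, \eqref{eq:err} reads $D_{n+1}=(1-\alpha A_n)D_n$, with $A_n=(1-\Delta)^{-1}(-\Delta+M_T(V^{(n)},V_T))$. This operator is self-adjoint on $H^1$ with spectrum in $[c,C]$, where we may take $c\le1/2$. Also, $1-A_n$ is bounded from $L^2$ to $H^1$. Setting $D_n=(1-\alpha)^nD_0+\widetilde D_n$, we find for $\alpha\le1/C$
\[
\|\widetilde D_{n+1}\|_{H^1}\le(1-c\alpha)\|\widetilde D_n\|_{H^1}+C\alpha(1-\alpha)^n\|D_0\|.
\]
Hence $\|D_n\|\le C(1-c\alpha)^n\|D_0\|$, and the iterates do remain small if $r$ is small.
\end{proof}

\subsection{Decay for large defects}
Fix a compactly supported $\nu$, on which constants may now depend. Let $V=V_T$ and
\[
t(r)=\sup_{0<T\le T_0}\|V_T\one(|x|>r)\|.
\]
By Theorem \ref{thm:metal}(iii) and the strong convergence in Theorem \ref{thm:unique}, $t(r)\to0$. Call $s\in[0,3/2)$ \emph{admissible} if $t(r)\le Cr^{-s}$ for $r\ge1$. Thus $0$ is admissible, and we want to show that every $s<3/2$ is. Fix $r_0$ such that \eqref{eq:born} applies to $V_\out=V\one(|x|>r_0)$, and write $R_\out$ for its resolvent. Below, $L$ is large, $A_L=\{L\le|x|\le8L\}$, and $\epsilon$ is the inverse of a large integer. Constants may also depend on $s$ and $\epsilon$.

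We first consider approximate eigenfunctions at the Fermi level. The argument is in the spirit of Agmon's \cite{Agmon}.

\begin{lemma}\label{lem:quasi}
Let $z\in\cS$ with $\omega\le L^{-1+2\epsilon}$. Let $\psi\in H^2$ satisfy $\|\psi\|=1$ and $(z-H_V)\psi=0$ on $\{|x|>r_0\}$. Then $\|\psi\|_{L^4(A_L)}\le CL^{-1/2+\epsilon}$. If some $s>3/4$ is admissible, then $\|\psi\|_{L^4(A_L)}\le CL^{-3/4+C_0\epsilon}$, with $C_0$ an absolute constant.
\end{lemma}
\begin{proof}
\textbf{Step 1: the first bound.} Let $\phi$ be smooth, equal to $0$ for $|x|\le r_0+1$ and to $1$ for $|x|\ge r_0+2$. By Caccioppoli's inequality, $\psi$ is bounded in $H^1(|x|>r_0+1)$. Hence $\phi\psi=R_0g$, where $g=V\phi\psi+[\Delta,\phi]\psi$ is bounded in $L^1\cap L^{4/3}$.

For $r\ge r_0+2$, let $w(r)=\|\psi\|_{L^4(|x|>r)}$, and split $g=g_<+g_>$ at radius $r$. Then $\|g_>\|_{4/3}\le t(r)w(r)$, and \eqref{eq:lap} gives
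\begin{equation}\label{eq:flux}
\|R_0g_>\|_4\le Ct(r)w(r),\qquad\omega^{1/2}\|R_0g_<\|\le\omega^{1/2}+Ct(r)w(r).
\end{equation}
Since $R_0-R_0^*=-2i(\Im z)R_0^*R_0$, we have $\|a_j(R_0-R_0^*)g_<\|_4\le C\omega^{1/2}\|R_0g_<\|$. With \eqref{eq:outgoing}, this yields
\[
w(10r)\le C\omega^{1/2}+Ct(r)w(r)+C_mr^{-m}.
\]
For large $r$ we have $Ct(r)\le10^{-m}/2$, and iterating gives $w(r)\le C_m(\omega^{1/2}+r^{-m})$ for every $m$. From now on $r=L^\epsilon$, so that $w(r)\le CL^{-1/2+\epsilon}$. This proves the first bound.

\textbf{Step 2: the second bound.} Now $V$ is bounded in $L^{4/3}$. By \eqref{eq:lap}, the part of $g_>$ in $\{|x|>L/2\}$ contributes at most $Ct(L/2)w(r)\le CL^{-3/4}$ in $L^4$. The rest of $g_>$ has $L^1$ norm at most $Cw(r)$. By \eqref{eq:kernel}, it contributes $O(L^{-3/2+\epsilon})$ pointwise on $A_L$.

For $g_<$ we use \eqref{eq:outgoing}. Let $\varphi_l(k)=\zeta(k)\int e^{-ik\cdot y}\overline{u_{lk}(y)}g_<(y)dy$, whose derivatives of order $n$ are $O(r^n)$. By \eqref{eq:patch} and stationary phase, for an absolute integer $n_1$ and $x\in A_L$,
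\[
|a_j(R_0-R_0^*)g_<(x)|\le\frac CL\sum_l\int\frac{|\Im z|}{|z-\lambda|^2}\|\varphi_l\|_{H^{n_1}(E=\lambda)}\,d\lambda.
\]
Interpolation between $L^2$ and $H^{n_1/\epsilon}$ bounds the last norm by $Cr^{n_1}\|\varphi_l\|_{L^2(E=\lambda)}^{1-\epsilon}$. By Plancherel's formula and \eqref{eq:flux},
\[
\int\frac{|\Im z|}{|z-\lambda|^2}\|\varphi_l\|_{L^2(E=\lambda)}^2\,d\lambda\le C\omega\|R_0g_<\|^2\le CL^{-1+2\epsilon}.
\]
Jensen's inequality gives $|R_0g_<|\le CL^{-3/2+(n_1+2)\epsilon}$ on $A_L$, and we integrate over $A_L$.
\end{proof}

\begin{lemma}\label{lem:remainder}
Let $s$ be admissible and $s_1=s+\frac16(\frac32-s)$. If $\epsilon$ is small enough then, for $z\in\cS$ with $L^{-3}\le\omega\le L^{-1+2\epsilon}$,
\[
\omega\,\|\rho[R_V-R_0-R_0V_\out R_0]\|_{L^2(A_L)}\le CL^{-s_1}.
\]
\end{lemma}
\begin{proof}
The operator is the sum of $R_0V_\out R_\out V_\out R_0$ and $R_V-R_\out$. Write $V_\out=vu$ and $V-V_\out=v'u'$, as in \eqref{eq:born}.

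\textbf{Step 1: the tail of the potential.} Let $U$ be supported in $A_L$ with $\|U\|=1$, and $b=|U|^{1/2}$. By \eqref{eq:born},
\[
|\Tr(UR_0V_\out R_\out V_\out R_0)|\le2\|bR_0u\|_{\Sch_4}\|uR_0u\|_\HS\|uR_0b\|_{\Sch_4}.
\]
Let $\mu=\max(0,\min(s,\frac12)-\epsilon)$. Then $V$ is bounded in $L^p$ for $\frac1p=\frac12+\frac\mu3$, so \eqref{eq:kernel} and Young's inequality give $\|uR_0u\|_\HS\le C\omega^{\mu-1/2}$.

For the other two factors, split $u$ at radius $r=L^{1/3}$. By \eqref{eq:schatten}, the outer part contributes at most $Ct(r)^{1/2}\log L\le CL^{-s/6}\log L$. By \eqref{eq:kernel}, the squared $\HS$ norm of the inner part is at most
\[
CL^{-2}\|U\|_1\|V\one(|x|\le r)\|_1\le CL^{-1/2}r^{3/2-s}=CL^{-s/3}.
\]
The contribution of this term is thus $O(\omega^{1/2+\mu}L^{-s/3}\log^2L)$. This suffices for small $\epsilon$, because $\frac12+\min(s,\frac12)+\frac s3>s_1$.

\textbf{Step 2: the core of the potential.} The function $V-V_\out$ is bounded in $L^1\cap L^2$. By \eqref{eq:kernel} and the Hardy-Littlewood-Sobolev inequality, $u'R_0u'$, $u'R_0u$ and $uR_0u'$ are bounded in $\HS$. Then \eqref{eq:born}, \eqref{eq:dos} and \eqref{eq:lap} give
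\[
\|u'R_\out v'\|_\HS\le C,\qquad\|R_\out v'\|_\HS+\|u'R_\out\|_\HS\le C\omega^{-1/2}.
\]
In particular, $u'R_\out v'$ is an operator of rank at most $C$ plus an operator of norm at most $1/2$. Therefore
\[
R_V-R_\out=R_\out v'(1-u'R_\out v')^{-1}u'R_\out
\]
is an operator of trace norm at most $C/\omega$ plus an operator of rank at most $C$. Since $\|R_V-R_\out\|\le C/\omega$, we conclude that $\|R_V-R_\out\|_{\Sch_1}\le C/\omega$.

The singular vectors of $R_V-R_\out$ lie in its range or in that of its adjoint. They thus satisfy the hypothesis of Lemma \ref{lem:quasi}, with $z$ or $\bar z$. By the singular value decomposition, $\omega\|\rho[R_V-R_\out]\|_{L^2(A_L)}$ is $O(L^{-1+2\epsilon})$, and it is $O(L^{-3/2+2C_0\epsilon})$ if $s>3/4$. This suffices, because $s_1<1$ for $s\le3/4$ and $s_1<3/2$ always.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:friedel}(i)]
Let $s$ be admissible, $\epsilon\le1/6$ as in Lemma \ref{lem:remainder}, and $\tau=L^{-1+\epsilon}$. We estimate $V$ on the shell $\{2L\le|x|\le4L\}$, and call negligible what is $O(L^{-m})$ for all $m$. If $T\ge\tau$, $V$ is negligible there by Theorem \ref{thm:metal}(iii). Let $T<\tau$.

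\textbf{Step 1: comparison with temperature $\tau$.} We rewrite \eqref{eq:rhf} as
\[
(-\Delta+M_\tau(V,0))V=\nu+G_T(V)-G_\tau(V).
\]
By Lemma \ref{lem:CT}, the inverse of this operator has norm at most $Ce^{-c\tau d}$ between two cubes of side $L/100$ at a distance $d\ge L/2$. By the same lemma, the contribution of $\nu$ on the shell is negligible. Since $G_T(V)-G_\tau(V)$ is bounded in $L^2$ by Lemma \ref{lem:LT}, we have, up to a negligible term,
\[
\|V\|_{L^2(2L\le|x|\le4L)}\le C\|G_T(V)-G_\tau(V)\|_{L^2(A_L)}.
\]

\textbf{Step 2: very low temperatures.} Let $T'=\max(T,L^{-3})$. If $T<T'$, take $z=iT'$. From $|f_T-f_{T'}|(\lambda)\le CT'|\Im(z-\lambda)^{-1}|$ and \eqref{eq:dos}, we get pointwise
\[
|G_T(V)-G_{T'}(V)|\le CT'\big(1+|\rho[R_V-R_0]|\big).
\]
By \eqref{eq:kernel} and the Hardy-Littlewood-Sobolev inequality, $\|\rho[R_0V_\out R_0]\|_{L^2(A_L)}\le CL$. With Lemma \ref{lem:remainder}, we obtain $\|G_T(V)-G_{T'}(V)\|_{L^2(A_L)}\le CL^{-s_1}$.

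\textbf{Step 3: from $T'$ to $\tau$.} We have
\[
G_{T'}(V)-G_\tau(V)=(\chi_{T'}-\chi_\tau)V_\out+\frac1{2\pi i}\int_{\cC_{T'}}(f_{T'}-f_\tau)(z)\,\rho[R_V-R_0-R_0V_\out R_0]\,dz.
\]
By \eqref{eq:res} and \eqref{eq:fermi}, the part $\omega>L^{-1+2\epsilon}$ of the contour is negligible, both here and in the formula \eqref{eq:M} for $\chi_{T'}-\chi_\tau$. The rest of the integral is $O(L^{-s_1}\log L)$ in $L^2(A_L)$ by Lemma \ref{lem:remainder}. By \eqref{eq:kernel}, the rest of $\chi_{T'}-\chi_\tau$ has a kernel $O(|x-y|^{-3})$. Split $V_\out$ at radius $r=L^{1-\theta/3}$, with $\theta$ from Lemma \ref{lem:nesting}. Then
\[
\|(\chi_{T'}-\chi_\tau)V_\out\|_{L^2(A_L)}\le C\tau^\theta r^{-s}+CL^{-3/2}r^{3/2-s}\le CL^{-s-\frac\theta6(\frac32-s)}.
\]

\textbf{Step 4: conclusion.} Summing over dyadic shells, we see that $s+\frac\theta7(\frac32-s)$ is admissible. Starting from $s=0$, every $s<3/2$ is therefore admissible. So $\|\la x\ra^NV_T\|$ is bounded uniformly in $T>0$ for every $N<3/2$. H\"older's inequality between this bound, with a slightly larger $N$, and Theorem \ref{thm:metal}(iii) gives the result for $T>0$. The case $T=0$ follows from $V_T\to V_0$ and Fatou's lemma.
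\end{proof}

\end{document}
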